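\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Faraday threshold at arbitrary viscosity\\ and the absence of a harmonic onset in thick layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous stability theory for Faraday waves that does not assume weak damping. If the depth is at least three times the thickness of the viscous boundary layer, the onset is subharmonic for every viscosity, surface tension, gravity and forcing frequency. Harmonic and quasiperiodic responses are both excluded. Throughout this range a quadratic equation gives the critical acceleration to within $5\%$, and a cubic equation to within $0.05\%$.
\end{abstract}
\pacs{47.20.Ma, 47.20.Gv, 47.15.Cb}
\maketitle

A vertically shaken fluid layer develops standing waves once the acceleration exceeds a threshold, and in Faraday's experiments these waves had half the frequency of the drive \cite{faraday}. For an ideal fluid each surface mode obeys a Mathieu equation \cite{benjamin}. Viscosity adds a memory term \cite{beyer}, and Kumar and Tuckerman \cite{kt} solved the resulting Floquet problem numerically. Kumar \cite{kumar} studied truncations of their system and found that thin layers can respond harmonically. M\"uller \emph{et al.} \cite{mueller} derived analytical thresholds for both responses under two assumptions: the damping is weak, and the depth $h$ is at least about three boundary layer thicknesses $\delta$. Chen and Vi\~nals \cite{chen} wrote the subharmonic neutral curve as a continued fraction and carried the weak damping expansion further in deep water. Cerda and Tirapegui \cite{cerda} treated strong damping, and Mancebo and Vega \cite{mancebo} worked out the various asymptotic limits. These approximations come without error bounds. Away from the asymptotic limits, the type of response is decided by comparing computed tongues. It is also customary to disregard nonreal Floquet multipliers. This is justified for a damped Mathieu oscillator by Liouville's formula, but that argument fails in the presence of memory. The rigorous results known to us concern stability under sufficiently weak forcing \cite{altizio} and Hill's method for finitely many degrees of freedom \cite{bayer}.

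In this Letter we drop the first assumption of Ref.~\cite{mueller} and keep only $h\ge3\delta$, with no restriction on the ratio of depth to wavelength. We first locate a subharmonic neutral mode. We then prove that no harmonic or quasiperiodic mode, of any wave number, becomes neutral before it. Finally we obtain algebraic expressions for the threshold with error bounds that are uniform in all parameters. The continued fraction is that of Ref.~\cite{chen}; the selection of the response and the error bounds are new.

Consider a laterally infinite layer of density $\rho$, kinematic viscosity $\nu$ and surface tension $\sigma$ on a no-slip bottom, subject to the acceleration $g_0+a\cos2\Omega t$. Here $g_0,\sigma\ge0$ are not both zero. We measure time in units of $1/\Omega$ and length in units of $\sqrt{\nu/\Omega}$. Then $\delta=\sqrt{2\nu/\Omega}$ equals $\sqrt2$, and our assumption reads $h\ge\sqrt{18}$. For the wave number $k$ we abbreviate
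\begin{gather*}
q=a/2,\quad G=g_0+\sigma k^2/\rho,\quad y=kh,\quad S=\sinh y,\quad C=\cosh y,\\
M=\coth y/k,\qquad \eta=M/h\ge S^{-2}.
\end{gather*}
A vertical velocity $w(z)e^{st}$ obeys $(\partial_z^2-k^2)(\partial_z^2-r^2)w=0$ with $r=\sqrt{k^2+s}$. The boundary conditions are $w=w'=0$ at $z=-h$ and $w''+k^2w=0$ at $z=0$. For $w(0)=1$ the normal stress defines the impedance $Z=[(s+3k^2)w'(0)-w'''(0)]/k^2$, which is \cite{note1}
\begin{equation}\label{Z}
\begin{gathered}
Z(s)=(s+4k^2)M-4k^2p+B^2/p,\\
p=\frac{r\coth rh-k^2M}{s},\qquad B=\frac{1+2k^2/s}{S}-\frac{2kr}{s\sinh rh}.
\end{gathered}
\end{equation}
Put $D(x)=G+ixZ(ix)=G-U(x)+iV(x)$ with $U,V$ real. Then $D/M$ is the dispersion function of Ref.~\cite{mueller}. A neutral mode is an elevation $\sum_j\zeta_je^{i(\alpha+2j)t}$ with bounded coefficients, not all zero, that satisfy \cite{kt}
\begin{equation}\label{rec}
D(\alpha+2j)\zeta_j+q(\zeta_{j-1}+\zeta_{j+1})=0 .
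\end{equation}
By complex conjugation we may take $0\le\alpha\le1$. The mode is harmonic for $\alpha=0$, subharmonic for $\alpha=1$, and is called quasiperiodic otherwise. The threshold $a_c=2q_c$ is the lowest amplitude at which a neutral mode exists for some $k$ and $\alpha$.

In place of a small parameter we use a positivity property of $Z$. Introduce the kinetic energy and dissipation forms
\[
K(w,w)=k^{-2}\!\int(w'^2+k^2w^2)\,dz,\qquad
E(w,w)=k^{-2}\!\int[(w''+k^2w)^2+4k^2w'^2]\,dz .
\]
Integration by parts gives $sK(w,v)+E(w,v)=Z\,v(0)$ for every $v$ obeying the bottom conditions. Let $w_0$ be the solution for $s=0$, and put $R=E(w_0,w_0)$ and $M_0=K(w_0,w_0)$. Let $v_j$ be the $K$-orthonormal eigenfunctions of $E$ under the constraint $v(0)=0$, with eigenvalues $\mu_j>0$. Then $w=w_0-\sum_jsK(w_0,v_j)v_j/(s+\mu_j)$, and
\begin{equation}\label{poles}
Z=Ms+R+\sum_j\frac{d_js}{s+\mu_j},\qquad d_j=\mu_jK(w_0,v_j)^2\ge0,\qquad \sum_j\frac{d_j}{\mu_j}=M_0-M .
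\end{equation}
The last identity holds because the part of $w_0$ orthogonal to all $v_j$ is the potential flow, whose energy is $M$. Equation~(\ref{poles}) is the Foster form familiar from passive networks. For $h=\infty$, which we allow, the sums become integrals. With $W=SC-y$ one finds \cite{note1}
\[
R=\frac{2k(C^2+y^2)}{W},\qquad M_0=\frac32M-\frac{y(yS+C)(2yS^2-3W)}{2kSW^2},
\]
and from these expressions \cite{note2}
\begin{gather}
M_0\le1.5M,\qquad M_0\le1.2M\ \text{ for } y\le1,\label{M0}\\
R\ge2k^2M+3k(y+\coth y)/S^2,\qquad Rh\ge\max(6,\,3\eta+4).\label{R}
\end{gather}
In particular $R\ge2k$ and $MR\ge\max(2,\,3\eta^2+4\eta)$.

By Eq.~(\ref{poles}), $U$ is a concave function of $x^2$ with slope between $M$ and $M_0$. The friction coefficient
\[
\Gamma(x)=V(x)/x=R+\sum_j\frac{d_jx^2}{x^2+\mu_j^2}
\]
increases for $x>0$, while $\Gamma/x^2$ decreases. Moreover
\begin{equation}\label{mono}
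\Gamma(2)\le R+M/2,\qquad U(x)/x^{7/4}\ \text{increases}.
\end{equation}
The first statement follows from $4/(4+\mu^2)\le1/\mu$. For the second put $\chi_j=\mu_j^2/(x^2+\mu_j^2)$. Then
\[
\frac{4xU'-7U}{x^2}=M-\sum_j\frac{d_j}{\mu_j}(7\chi_j-8\chi_j^2)\ge\Big(1-\frac{49}{64}\Big)M .
\]

Since $|D(x)|\to\infty$, the solution of Eq.~(\ref{rec}) that is bounded for $j\to\infty$ is unique up to a factor. It has $\zeta_j/\zeta_{j-1}=-q/m(\alpha+2j)$, where $m$ is the convergent continued fraction
\[
m(x)=D(x)+n(x),\qquad n(x)=-q^2/m(x+2).
\]
We write $m=-X+iY$. As usual for such fractions \cite{wall}, the recursion preserves the upper half plane. For $x>0$ it gives
\begin{equation}\label{flux}
Y(x)=\sum_{j\ge0}V(x+2j)f_j^2\ge xR,\qquad f_j=\prod_{l=1}^j\frac{q}{|m(x+2l)|}.
\end{equation}
Hence $|1/m|\le1/(xR)$ and $|\Re(1/m)|\le1/(2xR)$. Negative frequencies give the conjugate fraction. With $\beta=2-\alpha$, a neutral mode therefore exists exactly when
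\begin{equation}\label{neutral}
m(\alpha)\,\overline{m(\beta)}=q^2 .
\end{equation}
Dividing by $\overline{m(\beta)}$ and taking real parts, we get
\begin{equation}\label{centre}
G-U(\alpha)=q^2\,\Re\Big[\frac1{m(\alpha+2)}+\frac1{m(\beta)}\Big]\le\frac{2q^2}{(4-\alpha^2)R}.
\end{equation}

We begin with the \emph{subharmonic} resonance, $|m(1)|=q$. We shall find an amplitude $Q$ and a wave number at which $|m(1)|<q$ for $q=Q$. By continuity a subharmonic neutral mode then exists with $q<Q$. Suppose that $G\le U(1)$ and $q\le1.9M$. Downward induction with $X(x)\ge(x^2-1)M-q^2/X(x+2)$ gives $X(x)\ge(x^2-1.2)M$ for $x\ge3$. Thus $n(1)$ lies in the disc whose diameter is the segment $[0,q^2/(7.8M)]$.

If $G\le U(1)$ at $k=0.7$, we take this wave number and $Q=2.7$. For $h=\infty$ Eq.~(\ref{Z}) gives $Z(i)=1.706+1.812i$ to three decimals. Finite depth changes the first two terms of $Z$ together by less than $0.02$, while $|B|\le0.211$ and $|p|\ge0.586$. The total deviation is below $0.1$. The disc has radius at most $0.328$, so
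\[
|m(1)|\le|1.706+1.484i|+0.1+0.328<2.7 .
\]

Otherwise $G=U(1)$ at some $k_S<0.7$, because $U(1)\to\infty$ as $k\to0$. At $k_S$ the disc shows that $|m(1)|<q$ provided that
\begin{equation}\label{suff}
V(1)<q\sqrt{1-q/(7.8M)} .
\end{equation}
For $s=i$ and $k\le0.7$ we have $\Re(rh)\ge3$ and $|r|\le1.056$. Hence $\Re p\ge\Im r-0.006$, and also $2k^2/S\le y^2/(9S)\le0.123$. If $J>0$ is a lower bound for $\Re p$, Eq.~(\ref{Z}) yields
\[
V(1)\le4k-4k^2J+\frac{4y(\coth y-1)}{\sqrt{18}}+\frac1J\Big[\sqrt{S^{-2}+0.0152}+0.211k\Big]^2 .
\]
In each of the following ranges this bound increases with $k$ and decreases with $y$:
\[
\begin{array}{c|c|c|c|c}
y&k\le&J&V(1)\le&2.7\sqrt{1-2.7k/7.8}\ge\\\hline
{[1,1.2]}&0.283&0.673&2.47&2.56\\
{[1.2,1.8]}&0.425&0.640&2.38&2.49\\
{[1.8,\infty]}&0.7&0.552&2.29&2.35
\end{array}
\]
Since $M\ge1/k$, we can again take $Q=2.7$ if $k_Sh\ge1$.

There remains the shallow water case $y=k_Sh\le1$. Put $p_0=(\sqrt i-1/h)/i$ and $\gamma=1/(\sqrt2h-1)\le0.2$, so that $\Re[(1+i\gamma)/p_0]=\gamma h$. We have $|r-\sqrt i|\le0.501k^2$, $0\le k^2M-1/h\le y^2/(3h)$ and $|r(\coth rh-1)|\le0.005$. Therefore
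\[
|p-p_0|\le0.107y^2+0.005,\quad|p|\ge0.786,\quad|p_0|\ge0.849,\quad\Re[(1+i\gamma)p]\ge0.68 .
\]
From $S\le1.176y$ and $h/\sinh(h/\sqrt2)\le0.424$ we get $|SB-1|\le3k^2$, and so $|S^2B^2-1|\le6.5k^2$. Together these give $|B^2/p-1/(S^2p_0)|\le(0.62y^2+0.0075)/S^2$. The real part of $(1+i\gamma)Z(i)$ thus obeys
\[
V(1)-\gamma U(1)\le\frac4h+\Big(\frac4{3h}-\frac{2.72}{h^2}\Big)y^2-\gamma h(\eta-S^{-2})+\frac{0.633y^2+0.008}{S^2}.
\]
The coefficient of $y^2$ in the second term is at most $0.164$. Furthermore $y^2/S^2\le1-4y^2/15$, $\eta-S^{-2}\ge0.577$, $4/h-0.577\gamma h\le0.454$ and $\gamma h\le0.849$. Let $u$ denote the value of $U(1)/h$ at $k_S$, so that $\eta(k_S)\le u\le1.2\eta(k_S)$. We obtain $V(1)\le0.86u+1.09$, and we choose
\begin{equation}\label{Q}
Q=\max(2.7,\ 0.891u+1.13).
\end{equation}
Here $M\ge5.57$ and $Q\le0.485M$, so Eq.~(\ref{suff}) holds at $q=Q$. Thus $q_c<Q$ in every case.

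Next we dispose of the higher tongues by showing that every neutral mode with $q\le Q$ satisfies
\begin{equation}\label{small}
q^2\le\kappa MR,\qquad\kappa=3.65 .
\end{equation}
This is immediate if $Q=2.7$. Suppose then that $Q^2>\kappa MR$ at some $k$, so that $Q=0.891u+1.13$ with $u>1.76$. The bound $MR\ge3\eta^2+4\eta$ forces $\eta<0.27u$. Since $\eta$ decreases with $k$, we have $k>k_S$ and
\begin{equation}\label{largeG}
G\ge uh>3.7M .
\end{equation}
Assume that a neutral mode at this $k$ violates Eq.~(\ref{small}). Equation~(\ref{centre}) gives $q^2\ge1.5R(G-M_0)\ge9u-0.617q^2$. Hence $1.617Q^2\ge9u$, which requires $u>4.07$. It follows that $\theta=q/G\le0.276$.

Put $\lambda=M_0/G<0.405$. Equations~(\ref{M0}) and (\ref{R}) give $Rh\ge2.5M_0/h+3$, where for $y\ge1$ one uses $\eta\le1.314$. Therefore $RG/\lambda\ge2.5u^2+7.4u$, and comparison with Eq.~(\ref{Q}) yields $q^2\le0.32RG/\lambda$. Together with $q^2\ge1.5RG(1-\lambda)$ this implies $\lambda\le0.309$.

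The weights $(x+1)/6$ at $x=\beta$ and $x=\alpha+2$ add up to one. By Eq.~(\ref{centre}), one of these two points $x\in[1,3]$ therefore has
\[
q^2\,\Re\frac1{m(x)}\ge TG,\qquad T=\frac{x+1}6\,[1-(x-2)^2\lambda].
\]
Consequently $|m(x)|\le q^2/(TG)$ and $Y(x)\le q^2/(2TG)$. Using $qf_1=|D(x)-m(x)|$ and Eq.~(\ref{flux}), and writing $\xi=\lambda x^2$, we arrive at
\begin{equation}\label{growth}
f_1\ge\frac{1-\xi}\theta-\frac\theta T,\qquad F\equiv2T\lambda\sum_{j\ge0}(x+2j)f_j^2\le0.32 .
\end{equation}

These two inequalities are incompatible. For $x\le2$ we have $2T/x\ge0.46$, since $(x+1)[1-0.309(2-x)^2]-1.38x$ is concave on $[1,2]$ and positive at both ends. The term $j=0$ of $F$ then requires $\xi\le0.7$. For $x\ge2$ we have $2T/x\ge\frac49(1-\xi/9)$, and the same term requires $\xi\le0.8$. The first two terms give $F\ge c_1\xi[1+c_2(c_3-3.62\xi)^2]$ with the following constants:
\[
\begin{array}{c|c|c|c|c|c|c|c}
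x&\xi_{\max}&T\ge&c_1&c_2&c_3&\text{at }\xi=0.07&\text{at }\xi_{\max}\\\hline
{[1,1.3]}&0.53&0.230&0.46&5/2&2.42&>0.40&>0.39\\
{[1.3,2]}&0.70&0.325&0.46&2&2.77&>0.43&>0.35\\
{[2,3]}&0.80&0.455&0.40&5/3&3.01&>0.38&>0.326
\end{array}
\]
Each cubic has negative slope at $\xi_{\max}$, so its minimum on $[0.07,\xi_{\max}]$ lies at an end point. Hence $F>0.32$ if $\xi\ge0.07$.

If $\xi<0.07$, then $T\ge0.31$ and $f_1\ge2.47$. With $x_j=x+2j$, Eq.~(\ref{rec}) gives $f_{j+1}\ge(1-\lambda x_j^2)f_j/\theta-f_{j-1}$. So the $f_j$ keep increasing up to the first index $L\ge1$ with $\lambda x_L^2>1-2\theta$. Because $x_1\le5$,
\[
\sum_{j=1}^Lx_j=\frac{(x_L+1)^2-(x_1-1)^2}4\ge\frac{x_L^2}5 .
\]
Thus $F\ge0.62\times2.47^2\times0.448/5>0.33$, again a contradiction. This proves Eq.~(\ref{small}).

The \emph{harmonic} response is now easily excluded. Equation~(\ref{small}) implies
\begin{equation}\label{n}
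|n(x)|\le\frac{\kappa M}{x+2},\qquad|\Re\, n(x)|\le\frac{\kappa M}{2(x+2)} .
\end{equation}
By Eq.~(\ref{centre}), $G-U(\alpha)\le2\kappa M/3$. For all $x\ge\alpha+2$ it follows that $X(x)\ge(4-2\kappa/3-\kappa/8)M>0$. For $\alpha=0$ Eq.~(\ref{centre}) would then give $G=2q^2\Re[1/m(2)]<0$, which is impossible. For the remaining $\alpha$ we note that $\Re\, n(\alpha)>0$, so that
\begin{equation}\label{detune}
G-U(\alpha)<\Re\, m(\alpha)\le\kappa M/(2\beta).
\end{equation}

We turn to the \emph{quasiperiodic} modes, for which $\alpha=1-\tau$ and $\beta=1+\tau$ with $0<\tau<1$. Equation~(\ref{neutral}) demands that $m(\alpha)$ and $m(\beta)$ have the same phase:
\[
m(\alpha)=b\,m(\beta),\qquad b>0,\qquad q^2=b\,|m(\beta)|^2 .
\]
Write $\alpha_j=\alpha+2j$, $\beta_j=\beta+2j$ and $\Delta_jm=m(\beta_j)-m(\alpha_j)$, and likewise for other functions. Then $\Delta_jU\ge4\tau(2j+1)M$ and $\Delta_jV\ge2\tau R$.

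Let $j\ge1$. We have $U(\beta_j)-U(\alpha)\ge8\beta M$, so Eqs.~(\ref{n}) and (\ref{detune}) give $X(\beta_j)\ge0.726\,[U(\beta_j)-U(\alpha)]$. Concavity of $U$ in $x^2$ gives $\Delta_jU\le1.5\tau[U(\beta_j)-U(\alpha)]$. Since $V/x^3$ decreases, $\Delta_jV\le2\tau V(\beta_j)$. Hence $|\Delta_jD|\le2.07\tau|m(\beta_j)|$, and also $|n(\alpha_j)|\le0.126|m(\beta_j)|$. The bounded sequence $\ell_j=|\Delta_jm|/|m(\beta_j)|$ satisfies $|\Delta_jn|=\ell_{j+1}|n(\alpha_j)|$, and therefore $\ell_j\le2.07\tau+0.126\,\ell_{j+1}$. Taking the supremum over $j\ge1$ yields
\begin{equation}\label{dn}
|\Delta_jn|\le2.4\,\tau\,|n(\alpha_j)|\qquad(j\ge0).
\end{equation}
For $j\ge1$ we have $X(\alpha_{j+1})\ge13.8M$, so $|n(\alpha_j)|\le\min(0.27R,\,0.92M)$. Thus $|\Delta_jn|$ is smaller than both $\Delta_jU$ and $\Delta_jV$. Consequently
\begin{equation}\label{order}
|m(\beta_j)|>|m(\alpha_j)|\quad(j\ge1),\qquad 0<\Delta_1X\le3\Delta_0U+2.21\tau M\le3.6\,\Delta_0U .
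\end{equation}

We claim that $X(\beta)>0$. If not, Eqs.~(\ref{n}) and (\ref{detune}) give $8\tau\le\kappa/(1+\tau)+\kappa/(3+\tau)$, that is, $\tau<0.45$. Then $X(\alpha_1)\ge4.5M$, and Eq.~(\ref{dn}) gives $|\Delta_0n|\le\tau\min(1.95R,\,3.5M)$. So $\Delta_0Y=(1-b)Y(\beta)$ and $\Delta_0X=(1-b)X(\beta)$ are both positive, which contradicts $X(\beta)\le0$. Hence $X(\beta)$ and $X(\alpha)$ are positive, and $G<U(\alpha)$.

The phase condition can now be expressed through the unforced layer alone:
\begin{equation}\label{key}
\frac{V(\alpha)}{V(\beta)}\le b\le\frac{U(\alpha)}{U(\beta)} .
\end{equation}
For the left inequality, compare the series (\ref{flux}) for $Y(\alpha)$ and $Y(\beta)$ term by term. By Eq.~(\ref{order}) the $f_j$ for $\beta$ do not exceed those for $\alpha$, and for $j\ge1$
\[
\frac{V(\beta_j)}{V(\alpha_j)}\le\Big(\frac{3+\tau}{3-\tau}\Big)^3\le\frac\beta\alpha\le\frac{V(\beta)}{V(\alpha)} .
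\]
For the right inequality, use $\Re\,n(x)=q^2X(x+2)/|m(x+2)|^2$ and $X(\alpha_1)\ge(3.54+4\alpha)M\ge3.6\,U(\alpha)$. With Eq.~(\ref{order}) they give
\begin{equation}\label{ren}
\Re\,\Delta_0n\le\frac{3.6\,q^2\Delta_0U}{|m(\beta_1)|^2}\le\frac{\Delta_0U}{U(\alpha)}\,\Re\,n(\alpha).
\end{equation}
Since $G\ge0$, it follows that $X(\beta)\ge X(\alpha)U(\beta)/U(\alpha)$, as required.

By Eqs.~(\ref{mono}) and (\ref{key}) the friction must rise steeply with frequency: $\Gamma(\beta)/\Gamma(\alpha)\ge(\beta/\alpha)^{3/4}\ge1+3\tau/2$. On the other hand
\[
4(\alpha^2+\mu^2)(\beta^2+\mu^2)-3\mu^2(4+\mu^2)=(\mu^2-2\alpha\beta)^2+4\tau^2\mu^2\ge0 ,
\]
which shows pole by pole that $\Delta_0\Gamma\le\frac43\tau[\Gamma(2)-R]$. Hence $\Lambda\equiv\Gamma(2)/R\ge17/8$.

Only the bottom boundary layer can produce so large a ratio. Indeed Eqs.~(\ref{R}) and (\ref{mono}) now give $k^2\le2/9$. At $s=2i$ we then have $\Re p\ge0.47$ and $|B|\le1.025/S+0.041k$, so that
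\[
\tfrac{17}8R\le\Gamma(2)\le4k^2M+2.5/S^2+0.01R .
\]
For $h=\infty$ this already contradicts Eq.~(\ref{R}). For finite $h$ it gives $\Lambda\le2.01+2.5/(S^2R)$ and $1/k\ge2.4(y+\coth y)$. The latter implies $M\ge2.4(y+y^{-2}+2/3)>6.1$.

In this regime $q$ is too small to couple the frequencies $\alpha$ and $-\beta$. To see this, note first that $Q\le\max(2.9,\,1.07\eta+1.13)$. Only the case of Eq.~(\ref{Q}) needs an argument. For $k<k_S$ we have $u\le1.2\eta$. For $k\ge k_S$ we have $uh\le G<M_0$, and Eq.~(\ref{M0}) gives $u\le\max(1.2\eta,\,1.98)$. It follows that $q\le0.48M$. Since $S^2MR\ge\max(10,\,3\eta+4)$, we also get
\begin{equation}\label{upper}
q(\Lambda+2)/M\le4.01\times0.48+2.5\times0.357<2.82 .
\end{equation}

For a bound in the opposite direction, insert $|m(\beta_1)|\ge7.6M$ in Eq.~(\ref{ren}). This gives $(1-b)X(\beta)\ge0.98\,\Delta_0U$, and therefore
\[
q/M\ge3.92\,\tau\sqrt b/(1-b).
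\]
Put $\vartheta=\alpha/\beta$, so that $\tau=(1-\vartheta)/(1+\vartheta)$. Equation~(\ref{key}) yields $\max(\vartheta^3,\vartheta/\Lambda)\le b\le1.5\vartheta^2$. The bound $b\ge\vartheta^3$ gives
\[
0.48\ge\frac{3.92}{(\vartheta^{1/2}+\vartheta^{-1/2})(\vartheta+1+\vartheta^{-1})},
\]
and hence $\vartheta<0.44$. The other two bounds give $\Lambda\ge2/(3\vartheta)$ and
\[
q(\Lambda+2)/M\ge3.92\,\tau\sqrt\vartheta\,\big(\sqrt\Lambda+2/\sqrt\Lambda\big).
\]
For $\vartheta\le1/3$ the right side is at least $3.92\sqrt{2/3}\,\tau(1+3\vartheta)\ge3.2$. For $1/3\le\vartheta\le0.44$ it is at least $3.92\sqrt8\,\tau\sqrt\vartheta>2.85$. Both values contradict Eq.~(\ref{upper}). Thus \emph{every neutral mode with $q\le Q$ is subharmonic}.

It remains to evaluate the threshold. By Eq.~(\ref{detune}), all these modes have wave numbers in the set
\[
\mathcal K=\{k:\ \Re D(1)\le2M\}.
\]
On $\mathcal K$ we have $G\le3.5M$, so $Q^2\le\kappa MR$ by the argument leading to Eq.~(\ref{largeG}). Write $D_x=D(x)$, and let $m_N$, $N\ge2$, be the fraction terminated at $D_{2N-1}$. For $k\in\mathcal K$, $q\le Q$ and $x\ge3$, both $m$ and $m_N$ have $X\ge(x^2-3.4)M$ and $Y\ge xR$. Since $X^2+Y^2\ge2XY$, both obey
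\[
\frac{q^2}{|m(x)|^2}\le\varrho_x^2=\frac{\kappa}{2x(x^2-3.4)} .
\]
Put $e_N=\varrho_3^2\varrho_5^2\cdots\varrho_{2N-1}^2\,\varrho_{2N+1}$, with $e_1=\varrho_3$. Subtracting the two recursions, and differentiating them, gives
\[
|m(1)-m_N(1)|\le e_Nq,\qquad|\partial_qm(1)|,\ |\partial_qm_N(1)|\le2\sum_{l\ge1}e_l<0.69 .
\]
So $q-|m(1)|$ and $q-|m_N(1)|$ increase on $[0,Q]$ with slope at least $0.31$. If one of them vanishes at $q$, the other has a zero not exceeding $q(1+e_N/0.31)$, unless this number exceeds $Q$. That exception does no harm: our construction of $Q$ applies to $m_N$ as well, so both functions have a zero below $Q$ somewhere on $\mathcal K$.

Let $q_N(k)$ be the smallest positive root of $|m_N(1)|=q$, or infinity if there is none. We have shown that
\begin{equation}\label{result}
a_N=2\inf_{k\in\mathcal K}q_N(k)\qquad\text{satisfies}\qquad
\max\Big(\frac{a_N}{a_c},\frac{a_c}{a_N}\Big)\le1+\frac{e_N}{0.31},
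\end{equation}
with accelerations in units of $\sqrt{\nu\Omega^3}$. The threshold is attained, and a growing subharmonic mode exists just above it \cite{note3}. For $N=2$ the root is
\begin{equation}\label{two}
q_2^2=H-\sqrt{H^2-|D_1D_3|^2},\qquad H=\Re(D_1D_3)+\tfrac12|D_3|^2,
\end{equation}
and the error in $a_c$ is below $4.6\%$. For $N=3$ one solves
\begin{equation}\label{three}
|D_1D_3D_5-q^2(D_1+D_5)|^2=q^2|D_3D_5-q^2|^2,
\end{equation}
a cubic in $q^2$, and the error is below $0.045\%$. These are worst case figures. At a given wave number one may replace $\varrho_x$ by $q/[(x^2-3.4)M]$, which bounds the relative error of Eq.~(\ref{two}) by $(q/M)^3/200$. For weak damping $q/M$ reduces to the damping parameter called $\Im(X)$ in Ref.~\cite{mueller}. The subharmonic formula of that paper is the expansion of $q=V(1)$ at $k_S$. By Eq.~(\ref{flux}), $V(1)$ is an exact lower bound for the subharmonic neutral curve at each wave number. Unlike that formula, Eq.~(\ref{result}) retains a minimization over $k$.

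Our result is consistent with the observations of a harmonic onset \cite{mueller,wagner}. The experiment of Ref.~\cite{mueller} used $\nu=8.9\,{\rm mm^2/s}$, $h\simeq0.8$~mm and $\Omega/\pi=9$~Hz, so that $h/\delta\simeq1.0$. We have shown that the exact harmonic and subharmonic thresholds never cross in the range $h\ge3\delta$, for which the expansions of that paper were derived. The best universal constant in the depth criterion thus lies between about $1$ and $3$. The lower figure rests on the experiment, and we do not determine the best constant here.

To summarize, we have analyzed the linear stability of a sinusoidally vibrated layer under the single assumption $h\ge3\delta$. From shallow water gravity waves to deep water capillary waves, and at every viscosity, the first instability is subharmonic. Its threshold follows from Eq.~(\ref{two}) or (\ref{three}) with a guaranteed accuracy. A harmonic or quasiperiodic onset requires a layer thinner than $3\delta$.

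\begin{thebibliography}{99}
\bibitem{note1} Put $\phi_r(z)=\sinh rz/\sinh rh$ and $\psi=(\phi_r-\phi_k)/s$. The solution is $w=\phi_k(z+h)-2k^2\psi(z+h)+(kB/p)\psi(-z)$. At $s=0$ it becomes $Ww_0=yC\tilde z\sinh\tilde z-(yS+C)(\tilde z\cosh\tilde z-\sinh\tilde z)$, where $\tilde z=k(z+h)$ and $W=SC-y$.
\bibitem{note2} One has $2yS^2-3W=\sum_{l\ge2}4^l(2l-2)y^{2l+1}/(2l+1)!\ge4y^5/15$. This gives $M_0\le1.5M$. With $R-2k^2M=2ky(yS+C)/(SW)$ it also gives the first bound on $R$. For $y\le1$, $W^2\le\frac49y^6(1+y^2/2)$, so that $\frac32-M_0/M=y(1+y\tanh y)(2yS^2-3W)/(2W^2)\ge0.3$. Next, $W(Rh-6)=y\cosh2y-3\sinh2y+7y+2y^3$. Dropping the positive Taylor terms beyond $y^9$ leaves $y[2+\frac2{945}y^4(y^4+6y^2-63)]>0$. Finally, $ySW(Rh-3\eta-4)$ is odd in $y$, and the coefficient of $y^l/l!$ is $3^{l-2}(2l^2-14l-27)/4+2l(l-1)(l-2)(l-3)+(18l^2-2l-3)/4$. This equals $0,0,32,256$ for $l=1,3,5,7$ and is positive for $l\ge9$.
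\bibitem{note3} Subharmonic neutral modes have $R\le q$. For $q\le Q$ and finite $h$ this confines $k$ to a compact subset of $(0,\infty)$, so the minimum is attained. For $h=\infty$, small $k$ are excluded by $X(1)\ge(1-\kappa/6)M-G$. Just above $q_c$ one has $|m(1)|<q$ at a critical wave number. Now replace $ix$ by $s_0+ix$ in $D$, with $s_0\ge0$. Equation~(\ref{poles}) gives $\Im D\ge x(R+2s_0M)$. Hence $|m(1)|$ is continuous in $s_0$ and tends to infinity, and it equals $q$ at some growth rate $s_0>0$.
\end{thebibliography}

\end{document}
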